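\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\Up}{\Upsilon}
\newcommand{\fD}{\mathfrak D(\Phi_f)}
\newcommand{\fR}{\mathfrak R_\infty(\Phi_f)}
\newcommand{\fC}{\mathfrak C(\Phi_f)}
\newcommand{\fM}{\mathfrak M_f}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\n}{\noindent}
\allowdisplaybreaks

\begin{document}

\n{\bf\large Limits of iterated stochastic integral mappings with general kernels, and integrals with respect to a fixed subordinator}

\vskip 8mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\n{\bf Abstract}
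Integrating a kernel $f$ against a L\'evy process defines a mapping of infinitely divisible distributions on $\rd$. Aoyama, Lindner and Maejima proved for one family of kernels that the ranges of the iterates decrease to the closure of the class of stable laws, and further families have been treated since. For a general square integrable $f$ we determine the distributions that have an infinite sequence of successive preimages. Their L\'evy measures are mixtures of stable or semistable ones, with those indices $\beta$ for which $f\in L^\beta$. The same holds for the limit of the ranges under a growth condition on the level sets of $f$, which every kernel of bounded support satisfies. Some condition is needed: there is a decreasing kernel $f(s)\le e^{-s}$ whose limit class is dense among all infinitely divisible laws. We also find exactly which laws on $\rd$ are improper integrals with respect to a fixed compound Poisson subordinator. For the Goldie--Steutel--Bondesson class and its relatives, this replaces two strict inclusions on the line by an equality in every dimension.

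\section{Introduction}

Let $I(\rd)$ be the class of infinitely divisible distributions on $\rd$. The triplet $(A,\nu,\gamma)$ of $\mu\in I(\rd)$ refers to the cumulant function
\[
C_\mu(z)=-\tfrac12\langle z,Az\rangle+i\langle\gamma,z\rangle
+\int\big(e^{i\langle z,x\rangle}-1-i\langle z,x\rangle\one_{\{|x|\le1\}}\big)\nu(dx),
\]
and $\{X^{(\mu)}_s\}$ is a L\'evy process with law $\mu$ at time $1$. For a measure $\nu$ on $\rd\setminus\{0\}$ and $u\in\R^*=\R\setminus\{0\}$, put
\[
\nu(\psi)=\int\psi\,d\nu,\quad D_u\nu(B)=\nu(u^{-1}B),\quad w(x)=1\wedge|x|^2,\quad\|\nu\|=\nu(w).
\]
Thus $(1\wedge u^2)\|\nu\|\le\|D_u\nu\|\le(1\vee u^2)\|\nu\|$.

A \emph{kernel} is a real function $f\in L^2(0,\infty)$. We exclude the degenerate case in which $|f|$ is a.e.\ constant on $\{f\ne0\}$. Let $\tau$ be the image of Lebesgue measure under $f$, restricted to $\R^*$, and put
\begin{gather*}
M(\beta)=\int|u|^\beta\tau(du),\qquad \Up\nu=\int D_u\nu\,\tau(du),\\
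\Delta(u,\nu)=u\int x\big(\one_{\{|ux|\le1\}}-\one_{\{|x|\le1\}}\big)\nu(dx).
\end{gather*}
Here $\Up$ is an Upsilon transformation in the sense of \cite{BRT}. We denote by $\Phi_f(\mu)$ the law of the limit in probability of $\int_0^tf(s)\,dX_s^{(\mu)}$ as $t\to\infty$, and by $\fD$ the class of $\mu$ for which this limit exists. By \cite[Proposition 3.18]{S10}, $\mu\in\fD$ if and only if $\Up\nu$ is a L\'evy measure and
\begin{equation}\label{loc}
\widetilde\gamma=\lim_{t\to\infty}\int_0^t\big(f(s)\gamma+\Delta(f(s),\nu)\big)\,ds
\end{equation}
exists in $\rd$. In that case $\Phi_f(\mu)$ has the triplet $(M(2)A,\Up\nu,\widetilde\gamma)$.

\begin{defn}
The \emph{limit class} $\fR$ is the intersection of the ranges of $\Phi_f^n$, $n\ge1$. The \emph{core} $\fC$ is the class of $\mu_0$ for which there are $\mu_1,\mu_2,\ldots\in\fD$ with $\Phi_f(\mu_k)=\mu_{k-1}$ for all $k\ge1$.
\end{defn}

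The core is the largest class that $\Phi_f$ maps onto itself (each time discarding the elements outside $\fD$), and $\fC\subset\fR$. Let $L_\infty(\rd)$ be the closure of the class of stable laws under convolution and weak convergence. It consists of the laws whose L\'evy measure is a mixture of $\beta$-stable L\'evy measures over $\beta\in(0,2)$; see \cite{S80,S11}. The following results on $\fR$ are known.

\vskip 2mm
\n(1) Aoyama, Lindner and Maejima \cite[Theorem 4.8]{ALM} proved $\fR=L_\infty(\rd)$ for their mappings $\mathcal N_\alpha$, where $\tau(du)=u^{-1}e^{-u^\alpha}du$ on $(0,\infty)$.

\n(2) Maejima and Sato \cite{MS} proved it when $\tau$ is finite and has a positive decreasing density on an interval $(0,t_0)$.

\n(3) Maejima and Ueda \cite{MU1,MU2} and Sato \cite{S11} found the limit for several parametric families, where semistable laws and proper subclasses of $L_\infty(\rd)$ also occur. Sato asked which classes can occur in general, and listed six open families.

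\n(4) Zhao \cite[questions Q8 and Q9]{Z} recently settled those six families and a two-valued kernel of Sato. Some of these cases are handled by showing that a convolution power of $\tau$ has a decreasing density.

\vskip 2mm
Our results do not require $\tau$, or any power of it, to have a density. They are expressed through the following objects.

\begin{defn}
Let $H$ be the closed subgroup of $\R^*$ generated by the ratios $u/v$ with $u,v\in\supp\tau$, and let
\[
J=\{\beta\in(0,2):M(\beta)<\infty\}.
\]
A L\'evy measure $\eta$ is \emph{homogeneous of index $\beta$} if $D_a\eta=|a|^\beta\eta$ for all $a\in H$. Let $\fM$ be the set of measures
\begin{equation}\label{mix}
\nu=\int\eta_\beta\,\Gamma(d\beta),
\end{equation}
where $\Gamma$ is a finite measure on $J$ and $\{\eta_\beta\}$ is a measurable family, with $\eta_\beta$ homogeneous of index $\beta$ and $\|\eta_\beta\|=1$. Let $L_f(\rd)$ be the class of $\mu\in I(\rd)$ with L\'evy measure in $\fM$.
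\end{defn}

For $f\ge0$, either $H=(0,\infty)$ and the $\eta_\beta$ are stable L\'evy measures, or $H=b^{\mathbb Z}$ with $b>1$ and they are semistable with span $b$.

\begin{defn}
Put $T(r)=\tau(|u|>1/r)$, the Lebesgue measure of $\{|f|>1/r\}$. The kernel $f$ is \emph{regular of index} $\kappa\in[0,2)$ if, for some $C,y_0>0$, the function $\ell(y)=e^{-\kappa y}T(e^y)$ satisfies
\begin{equation}\label{reg}
0<\ell(y)\le C\ell(y')\quad\text{whenever }y,y'\ge y_0,\ \tfrac12\le y'/y\le2.
\end{equation}
We also call $f$ regular of index $0$ if $T$ is slowly varying at infinity.
\end{defn}

\begin{rem}
Every kernel that vanishes outside a set of finite measure is regular of index $0$. So are the kernel of $\mathcal N_\alpha$ and every kernel with $e^{-c_1s}\le|f(s)|\le e^{-c_2s}$ for large $s$, where $c_1,c_2>0$. If $|f(s)|\asymp s^{-1/\kappa}(\log s)^q$ as $s\to\infty$, with $0<\kappa<2$ and $q\in\R$, then $f$ is regular of index $\kappa$.
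\end{rem}

Section 2 shows that $\fM$ is exactly the set of L\'evy measures with an infinite sequence of $\Up$-preimages. Section 3 passes from finite sequences of preimages to infinite ones. Section 4 contains the main results. There we describe $\fC$ for every kernel, and prove $\fR=\fC$ for all regular kernels of index other than $1$ and for all kernels with injective $\Up$. For regular $f$ we obtain a necessary and sufficient condition for $\fR=L_\infty(\rd)$. We then disprove the natural guess that $\fR\subset L_f(\rd)$ for every kernel. Section 5 makes the compound Poisson representation of \cite[Theorem 5.2]{ALM} exact and extends it to $\rd$.

\section{Infinite chains of L\'evy measures}

Fix $a_0\in H$ with $|a_0|>1$, and fix $u_0\in\supp\tau$.

\begin{lem}\label{uniq}
If $\nu$ has the form \eqref{mix} with $\Gamma$ a finite measure on $(0,2)$, then $\nu$ determines the measure $\Gamma(d\beta)\eta_\beta(dx)$.
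\end{lem}

\begin{proof}
For Borel $\psi$ with $0\le\psi\le w$ and $n\ge0$, we have
\[
D_{a_0^n}\nu(\psi)=\int|a_0|^{n\beta}\eta_\beta(\psi)\,\Gamma(d\beta).
\]
These are the moments of a finite measure on $[1,a_0^2]$, so they determine $\eta_\beta(\psi)\Gamma(d\beta)$.
\end{proof}

If $\eta$ is homogeneous of index $\beta$ and $u\in\supp\tau$, then $D_u\eta=|u/u_0|^\beta D_{u_0}\eta$. Hence
\begin{equation}\label{eigen}
\Up\eta=M(\beta)|u_0|^{-\beta}D_{u_0}\eta.
\end{equation}
For $\nu\in\fM$ as in \eqref{mix} and $k\ge0$, define
\begin{equation}\label{can}
\nu^{[k]}=\int\Big(\frac{|u_0|^\beta}{M(\beta)}\Big)^kD_{u_0^{-k}}\eta_\beta\,\Gamma(d\beta).
\end{equation}
Since $M$ is bounded away from zero on $(0,2)$, we have $\nu^{[k]}\in\fM$. By \eqref{eigen}, $\Up\nu^{[k+1]}=\nu^{[k]}$.

\begin{thm}\label{chain}
L\'evy measures $\nu_0,\nu_1,\ldots$ satisfy $\Up\nu_{k+1}=\nu_k$ for all $k\ge0$ if and only if $\nu_0\in\fM$ and $\nu_k=\nu_0^{[k]}$ for all $k$.
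\end{thm}

This is a theorem of Choquet--Deny type \cite{D} on a half-space. The idea of solving such convolution equations by exchangeability is known; see Alzaid, Rao and Shanbhag \cite{ARS}.

\begin{proof}
Sufficiency was just shown. For necessity it is enough to prove $\nu_0\in\fM$. Indeed, every $\nu_k$ then lies in $\fM$, and \eqref{eigen} and Lemma \ref{uniq} give $\nu_{k+1}=\nu_k^{[1]}$. We may assume $\|\nu_0\|=1$.

Define the law of $(X,U_1,\dots,U_n)$ by
\begin{equation}\label{law}
E\frac{F(X,U_1,\dots,U_n)}{w(X)}
=\iint F(u_1\cdots u_ny,u_1,\dots,u_n)\,\tau^{\otimes n}(du)\,\nu_n(dy).
\end{equation}
These are probability laws because $\Up^n\nu_n=\nu_0$, and they are consistent because $\Up\nu_{n+1}=\nu_n$. We obtain a sequence $(X,U_1,U_2,\ldots)$ whose law is invariant under finite permutations of the $U_i$. By de Finetti's theorem, the empirical measures of $U_2,U_3,\ldots$ converge weakly, almost surely, to a random probability measure $L$ on $\R^*$. For bounded measurable $G$ and bounded continuous $g$, symmetry gives
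\[
E[G(X,L)g(U_1)]=E\Big[G(X,L)\frac1n\sum_{i=1}^ng(U_i)\Big]\longrightarrow E[G(X,L)L(g)].
\]
So $L$ is the conditional law of $U_1$ given $(X,L)$. Put
\[
m(dx)=w(x)^{-1}P(X\in dx\mid L).
\]
Then $\|m\|=1$ and $Em=\nu_0$.

With $\omega=(U_2,U_3,\ldots)$, every measurable $F\ge0$ satisfies
\[
E\int\frac{F(X,\omega,U_1,v)}{w(X)}\,\tau(dv)=E\int\frac{F(Xv/U_1,\omega,v,U_1)}{w(X)}\,\tau(dv).
\]
If $F$ depends on finitely many coordinates, this follows from \eqref{law} by interchanging $u_1$ and $v$. It extends to all $F$, because both sides define measures that are finite on $\{|x|>\varepsilon,|v|>\varepsilon\}$. Since $L$ is a function of $\omega$, we may take $F=G(L)\psi(x)g(u,v)$. It follows that, almost surely,
\begin{equation}\label{swap}
m(\psi)\,L(du)\tau(dv)=D_{u/v}m(\psi)\,\tau(du)L(dv)
\end{equation}
for $\psi=w$ and for all $\psi$ in a countable measure-determining family of nonnegative continuous functions with compact support in $\rd\setminus\{0\}$.

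Fix such an outcome, and put $\chi(a)=\|D_am\|$. This function is positive and continuous on $\R^*$. The case $\psi=w$ of \eqref{swap} reads
\begin{equation}\label{swap2}
L(du)\tau(dv)=\chi(u/v)\,\tau(du)L(dv),
\end{equation}
so $L$ and $\tau$ have the same null sets. Comparing \eqref{swap} with \eqref{swap2}, we get $D_{u/v}m(\psi)=\chi(u/v)m(\psi)$ for $\tau\otimes\tau$-a.e.\ $(u,v)$. By continuity this holds for all $u,v\in\supp\tau$.

The set $\{a:D_am=\chi(a)m\}$ is a closed subgroup of $\R^*$ on which $\chi$ is multiplicative, and we have shown that it contains $H$. A continuous homomorphism from $H$ to $(0,\infty)$ has the form $|a|^\beta$. Thus $m$ is homogeneous of some real index $\beta$, which is a measurable function of $L$. The $m$-measure of $\{|a_0|^n\le|x|<|a_0|^{n+1}\}$ is a positive constant times $|a_0|^{-n\beta}$, for $n\in\mathbb Z$. As $\|m\|<\infty$, this forces $0<\beta<2$. Next, for a compact $K\subset\R^*$ with $\tau(K)>0$, \eqref{swap2} gives
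\[
M(\beta)\int_K|u|^{-\beta}L(du)=\tau(K)<\infty.
\]
Hence $\beta\in J$. Now \eqref{mix} holds for $\nu_0$, with $\Gamma$ the law of $\beta$ and $\eta_\beta=E[m\mid\beta]$.
\end{proof}

\section{L\'evy measures with preimages of every order}

In this section $\nu$ is a L\'evy measure such that, for every $n\ge1$, there are L\'evy measures $\nu_{k,n}$, $0\le k\le n$, with $\nu_{0,n}=\nu$ and $\Up\nu_{k,n}=\nu_{k-1,n}$. When $\Up$ is not injective, the chains for different $n$ may be unrelated.

\begin{thm}\label{finite}
We have $\nu\in\fM$ in each of the following cases.

\n$(i)$ $\Up$ is one-to-one on the L\'evy measures that it maps to L\'evy measures.

\n$(ii)$ $\Up\nu$ is a L\'evy measure.

\n$(iii)$ $f$ is regular.
\end{thm}

Choose $c\in(0,1)$ with $\tau_c=\tau(|u|\ge c)>0$. Restricting each of $k$ dilations to $|u|\ge c$, we see that every nondecreasing $\phi\ge0$ satisfies
\begin{equation}\label{dom}
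\int\phi(|x|)\,\nu_{k,n}(dx)\le\tau_c^{-k}\int\phi(c^{-k}|x|)\,\nu(dx).
\end{equation}
We shall also use the identity $\Up\eta(|x|>r)=\int T(|x|/r)\,\eta(dx)$ and the bound
\[
T(r)\le r^2\int_{|u|>1/r}u^2\tau(du).
\]
The latter gives $T(r)\le M(2)r^2$ for all $r$, and $T(r)=o(r^2)$ as $r\downarrow0$.

\begin{lem}\label{ui}
Suppose that
\begin{equation}\label{UI}
\lim_{R\to\infty}\sup_{n\ge k}\int_{|x|>R}T(\lambda|x|)\,\nu_{k,n}(dx)=0\quad\text{for all }k\ge1,\ \lambda>0.
\end{equation}
Then $\nu\in\fM$. Moreover, along a subsequence of $n$, $\nu_{k,n}\to\nu^{[k]}$ vaguely on $\rd\setminus\{0\}$ for each $k$.
\end{lem}

\begin{proof}
By \eqref{dom}, $\sup_n\|\nu_{k,n}\|<\infty$. So along a diagonal subsequence, $\nu_{k,n}$ converges vaguely to a L\'evy measure $\nu_k$ for each $k$. Let $\psi$ be continuous with compact support and $|\psi|\le\one_{\{|x|>1/\lambda\}}$. The function $\psi^*(x)=\int\psi(ux)\tau(du)$ is continuous on $\rd\setminus\{0\}$, and $|\psi^*(x)|\le T(\lambda|x|)$. It is therefore uniformly integrable with respect to the $\nu_{k,n}$: near $0$ because $T(r)=o(r^2)$, and near infinity by \eqref{UI}. Passing to the limit in $\nu_{k-1,n}(\psi)=\nu_{k,n}(\psi^*)$ gives $\nu_{k-1}=\Up\nu_k$. Theorem \ref{chain} completes the proof.
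\end{proof}

For regular $f$ we have
\begin{equation}\label{R1}
\limsup_{r\to\infty}T(\lambda r)/T(r)\le C\lambda^\kappa\qquad(\lambda\ge1).
\end{equation}
Also, with $r_0=e^{y_0}$ and any $\delta>0$,
\begin{equation}\label{R2}
C_\delta^{-1}\lambda^{\kappa-\delta}\le T(\lambda r)/T(r)\le C_\delta\lambda^{\kappa+\delta}\qquad(\lambda\ge1,\ r\ge r_0).
\end{equation}
This follows by iterating \eqref{reg}, or from Potter's bounds with a large $r_0$ when $T$ is slowly varying. In particular, $M(p)<\infty$ for $\kappa<p\le2$ and $M(p)=\infty$ for $0<p<\kappa$. From now on, $C$ may change from line to line.

\begin{proof}[Proof of Theorem \ref{finite}]
In case (i), $\nu_{k,n}$ does not depend on $n$, and Theorem \ref{chain} applies. In the other two cases we verify \eqref{UI}.

\emph{Step 1.} Suppose that $\Up\nu(|x|>r)<\infty$ for all $r>0$. By \eqref{dom}, the integral in \eqref{UI} is at most
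\[
\tau_c^{-k}\int_{|x|>c^kR}T(\lambda c^{-k}|x|)\,\nu(dx),
\]
which is the tail of a convergent integral. This settles (ii).

\emph{Step 2.} From now on let $f$ be regular, and put $N(r)=\nu(|x|>r)$. Suppose that
\begin{equation}\label{liminf}
\liminf_{r\to\infty}r^\kappa N(r)=0.
\end{equation}
Fix $r\ge1/\lambda$. By \eqref{R1}, $T(\lambda|x|)\le C(\lambda r)^\kappa T(|x|/r)$ for all large $|x|$, with $C$ independent of $r$. For large $R$, the integral in \eqref{UI} is therefore at most
\[
C(\lambda r)^\kappa\nu_{k-1,n}(|x|>r)\le C(\lambda r)^\kappa\tau_c^{1-k}N(c^{k-1}r).
\]
By \eqref{liminf}, a suitable choice of $r$ makes this arbitrarily small. Since \eqref{liminf} always holds for $\kappa=0$, we assume $\kappa>0$ in the remaining steps.

\emph{Step 3.} Suppose that $M(\kappa)<\infty$, and put $T_2(r)=\tau^{\otimes2}(|uv|>1/r)$. Then $T_2(r)\le M(2)^2r^2$. If $|uv|>1/r$, one of $|u|,|v|$ exceeds $r^{-1/2}$. So for $r\ge r_0^2$,
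\[
T_2(r)\le2\int_{|u|\ge r^{-1/2}}T(r|u|)\,\tau(du)\le C\,T(r)\big(M(\kappa)+M(2)\big),
\]
where we used \eqref{reg} for $|u|\le1$ and \eqref{R2} for $|u|>1$. Hence
\[
\Up\nu(|x|>r)=\int T_2(|x|/r)\,\nu_{1,1}(dx)<\infty,
\]
and Step 1 applies.

\emph{Step 4.} Suppose that $M(\kappa)=\infty$. We prove \eqref{liminf}. We have
\[
\ell(y)\le M(2)e^{(2-\kappa)y},\qquad\int_\R\ell(y)\,dy=M(\kappa)/\kappa=\infty.
\]
Thus $\Lambda(y)=\int_{-\infty}^y\ell$ is finite and tends to infinity, and we may assume $\Lambda(y_0)>0$. Let $\pi_Y$ be the probability measure on $[y_0,Y]$ with density proportional to $\ell/\Lambda$. Its normalizing constant $\log(\Lambda(Y)/\Lambda(y_0))$ tends to infinity. So $\pi_Y$ of any bounded set tends to $0$, and we may assume that the constant is at least $1$. With $g_Y(z)=\int\ell(z-y)\pi_Y(dy)$, we have
\begin{equation}\label{avg}
\int e^{\kappa y}N(e^y)\,\pi_Y(dy)=\int|x|^\kappa g_Y(\log|x|)\,\nu_{1,1}(dx).
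\end{equation}
The exponential bound on $\ell$ shows that $g_Y(z)\to0$ for each $z$, and that $|x|^\kappa g_Y(\log|x|)\le M(2)|x|^2$.

For $z\ge2y_0$ we split the integral $g_Y(z)$ into three parts. The part $y\le z/2$ is at most $C\ell(z)$ by \eqref{reg}. The part $z/2<y\le z$ is at most
\[
\frac{C\ell(z)}{\Lambda(z/2)}\int_0^{z/2}\ell(t)\,dt\le C\ell(z).
\]
By \eqref{R2} with $\delta<2-\kappa$, the part $y>z$ is at most
\[
\frac{C\ell(z)}{\Lambda(y_0)}\int_0^\infty e^{-(2-\kappa)t}e^{\delta t}\,dt\le C\ell(z).
\]
Hence $|x|^\kappa g_Y(\log|x|)\le CT(|x|)$ for $|x|\ge r_0^2$, uniformly in $Y$. Since $\int T(|x|)\nu_{1,1}(dx)=N(1)<\infty$, dominated convergence shows that \eqref{avg} tends to $0$. This implies \eqref{liminf}, and Step 2 applies.
\end{proof}

\section{The limit of the ranges of the iterates of $\Phi_f$}

Put $F(t)=\int_0^tf(s)\,ds$, and consider the two conditions
\[
\text{(I)}\ \int_0^\infty|f|\log^+(1/|f|)\,ds<\infty,\qquad
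\text{(II)}\ M(p)=\infty\text{ for some }p\in(1,2).
\]
Condition (I) implies $f\in L^1$. A regular kernel satisfies (I) if $\kappa<1$, and (II) if $\kappa>1$. We first state the results and then prove them.

\begin{thm}\label{core}
Let $f$ be any kernel. A distribution with triplet $(A,\nu,\gamma)$ belongs to $\fC$ if and only if $\nu\in\fM$ and there are $\gamma_0=\gamma,\gamma_1,\gamma_2,\ldots\in\rd$ with
\begin{equation}\label{sys}
\gamma_{k-1}=\lim_{t\to\infty}\Big(F(t)\gamma_k+\int_0^t\Delta(f(s),\nu^{[k]})\,ds\Big),\qquad k\ge1.
\end{equation}
Under {\rm(I)} or {\rm(II)} this takes the following form.

\n$(i)$ If {\rm(I)} or {\rm(II)} holds and $F$ has a finite nonzero limit, then $\fC=L_f(\rd)$.

\n$(ii)$ If {\rm(II)} holds and $F$ has no such limit, then $\fC$ consists of the laws in $L_f(\rd)$ with mean $0$.

\n$(iii)$ If {\rm(I)} holds and $F(t)\to0$, then $\fC$ consists of the laws in $L_f(\rd)$ with $\gamma=\int\Delta(u,\nu^{[1]})\tau(du)$.
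\end{thm}

\begin{thm}\label{main}
$(i)$ For every kernel, $\fR\cap\fD\subset L_f(\rd)$.

\n$(ii)$ If $f$ is regular, then $\fC\subset\fR\subset L_f(\rd)$. If in addition its index is not $1$, then $\fR=\fC$.

\n$(iii)$ If $\Up$ is one-to-one, then $\fR=\fC$.
\end{thm}

\begin{cor}\label{iff}
For every kernel, $\fC=L_\infty(\rd)$ if and only if $H=(0,\infty)$ and $J=(0,2)$. For a regular kernel, the same condition is necessary and sufficient for $\fR=L_\infty(\rd)$.
\end{cor}

This contains the results (1) and (2) of the introduction. For instance, a kernel $f\ge0$ of bounded support has the limit class $L_\infty(\rd)$ precisely when $\log f$ is not a.e.\ confined to an arithmetic progression on $\{f>0\}$.

The next theorem shows that regularity cannot be dropped, even for a positive decreasing kernel with exponential decay.

\begin{thm}\label{counter}
Let $f=1/3$ on $(0,1]$, and $f=e^{-j!}$ on $((j-1)!,j!]$ for $j\ge2$. Then $f(s)\le e^{-s}$ and $\fC=L_f(\rd)=L_\infty(\rd)$. However, $\fR$ is weakly dense in $I(\rd)$, and it contains distributions that are not selfdecomposable.
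\end{thm}

\begin{proof}[Proof of Theorem \ref{core}]
The first assertion follows from Theorem \ref{chain} and \eqref{loc}, since the Gaussian parts can be taken to be $M(2)^{-k}A$.

Let $\eta$ be homogeneous of index $\beta\in J$. Comparing $r$ with the powers of $|a_0|$, we get
\begin{equation}\label{tail}
\eta(|x|>r)\le a_0^2\|\eta\|r^{-\beta},\qquad r\ge1.
\end{equation}

Assume (I). For $|u|>1$ we have $|\Delta(u,\eta)|\le u^2\|\eta\|$. For $|u|\le1$, \eqref{tail} gives
\[
|\Delta(u,\eta)|\le a_0^2\|\eta\|\,|u|\Big(1+\int_1^{1/|u|}r^{-\beta}dr\Big).
\]
If $J\subset[1,2)$, the last integral is at most $\log(1/|u|)$. Otherwise fix $p\in J\cap(0,1)$; then the integral is at most $|u|^{(\beta\wedge p)-1}/(1-p)$. In both cases
\[
\int|\Delta(u,\eta)|\,\tau(du)\le C(1+M(\beta))\|\eta\|,
\]
with $C$ independent of $\beta$. By \eqref{can}, $\Delta(\cdot,\nu^{[k]})$ is $\tau$-integrable for $k\ge1$. So \eqref{sys} becomes
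\[
\gamma_{k-1}=F(\infty)\gamma_k+\int\Delta(u,\nu^{[k]})\,\tau(du).
\]
This proves (iii), and also (i) under (I).

Assume (II). Then $J\subset(p,2)$, so by \eqref{tail} every law in $L_f(\rd)$ has a finite mean. Let $\rho$ have the triplet $(A',\nu',\gamma')$, and suppose that $\Up\nu'$ is a L\'evy measure with $\int_{|x|>1}|x|\,\Up\nu'(dx)<\infty$. As in \eqref{dom}, $\rho$ has a finite mean $m'$. Furthermore,
\[
u\gamma'+\Delta(u,\nu')=um'-\int_{|ux|>1}ux\,\nu'(dx),
\]
and the last integral is $\tau$-integrable in $u$, with integral $\int_{|x|>1}x\,\Up\nu'(dx)$. By \eqref{loc}, therefore, $\rho\in\fD$ if and only if $F(t)m'$ converges, and then
\begin{equation}\label{mean}
\text{the mean of }\Phi_f(\rho)\text{ is }\lim_{t\to\infty}F(t)m'.
\end{equation}
If $F$ has a finite nonzero limit, dividing the mean by this limit at each step produces a chain. If it has not, the limit in \eqref{mean} can only be $0$, and taking all means equal to $0$ produces a chain. This proves (ii) and the rest of (i).
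\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) and the inclusions in (ii) follow from Theorem \ref{finite}. Let $f$ be regular with $\kappa\ne1$, and let $\mu\in\fR$ have the triplet $(A,\nu,\gamma)$. In case (i) of Theorem \ref{core} nothing is left to prove. In case (ii), $\mu$ has mean $0$ by \eqref{mean}, so $\mu\in\fC$.

There remains the case $\kappa<1$ and $F(t)\to0$. Put
\[
K_z(x)=\int\big(e^{iu\langle z,x\rangle}-1\big)\tau(du).
\]
This function is continuous, and it is $O(|x|^2)$ near $0$ because $\int u\,\tau(du)=0$. It is $O(T(|x|))$ near infinity, because \eqref{R2} gives
\[
\int(1\wedge r|u|)\,\tau(du)=\int_0^1T(r/t)\,dt\le CT(r),\qquad r\ge r_0.
\]
The same bounds justify Fubini's theorem in $C_{\Phi_f(\rho)}(z)=\int C_\rho(uz)\tau(du)$. For $\rho\in\fD$ with triplet $(A',\nu',\gamma')$ we obtain
\begin{equation}\label{cum}
C_{\Phi_f(\rho)}(z)=-\tfrac12M(2)\langle z,A'z\rangle+\nu'(K_z).
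\end{equation}
Thus $C_\mu(z)=-\frac12\langle z,Az\rangle+\nu_{1,n}(K_z)$ for every $n$, where the $\nu_{k,n}$ come from the chains of preimages of $\mu$.

The proof of Theorem \ref{finite} established \eqref{UI}. Also, for fixed $R$ with $\tau(|u|\le R)>0$,
\[
\int_{|u|\le R}u^2\tau(du)\int_{|x|\le\varepsilon}|x|^2\nu_{1,n}(dx)\le\int_{|x|\le R\varepsilon}|x|^2\nu(dx).
\]
So $K_z$ is uniformly integrable with respect to the $\nu_{1,n}$, and Lemma \ref{ui} gives $C_\mu(z)=-\frac12\langle z,Az\rangle+\nu^{[1]}(K_z)$. By \eqref{cum}, this is the cumulant function of the unique member of $\fC$ with Gaussian part $A$ and L\'evy measure $\nu$. Hence $\mu\in\fC$.

For (iii), let $\mu\in\fR$. Every finite chain of preimages of $\mu$ has the L\'evy measures $\nu^{[k]}$. So for each $n$ the first $n$ equations of \eqref{sys} have a solution. If $F$ has a finite nonzero limit, $\gamma_k$ is determined by $\gamma_{k-1}$. If $F$ has no finite limit, $\gamma_k$ is determined by the existence of the $k$-th limit. If $F(t)\to0$, it is determined by equation $k+1$. In every case $\gamma_k$ is the same for all $n>k$, so the whole system has a solution.
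\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
If $H=(0,\infty)$ and $J=(0,2)$, then $f$ has constant sign, (I) holds, and $L_f(\rd)=L_\infty(\rd)$. Theorems \ref{core}\,(i) and \ref{main}\,(ii) give sufficiency.

Conversely, either of the two equalities implies $L_\infty(\rd)\subset L_f(\rd)$. So for each $\beta\in(0,2)$, the set $\fM$ contains a $\beta$-stable L\'evy measure carried by a half-line. For $\nu\in\fM$ and $a\in H$, the measures $D_a\nu$ and $\nu$ are equivalent; hence $H\subset(0,\infty)$. Lemma \ref{uniq} now gives $J=(0,2)$, and therefore $\fC=L_f(\rd)$. If $H$ were $b^{\mathbb Z}$, this class would contain a law with L\'evy measure $\sum_{n\in\mathbb Z}b^{-n}\delta_{b^nx}$, $x\ne0$. Such a law is not in $L_\infty(\rd)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The bound on $f$ is clear, and it gives $J=(0,2)$. Since $\log3$ is irrational, $H=(0,\infty)$. Corollary \ref{iff} identifies the core.

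Write $\tau=\sum_{j\ge1}l_j\delta_{u_j}$, where $u_j$ is the $j$-th value of $f$. Then $l_1+\dots+l_j=j!$ and $l_j/j!\to1$. Put $\|\eta\|_1=\int(1\wedge|x|)\eta(dx)$, and let $\mathcal R_n$ be the set of all measures of the form $\Up^n\zeta$. This set is closed under countable sums.

\emph{Step 1. If $\|\eta\|_1<\infty$, $n\ge1$ and $\varepsilon>0$, there is a measure $\theta$ with $\|\theta\|_1<\varepsilon$ and $\eta+\theta\in\mathcal R_n$.}

By taking countable sums, we may assume that $\eta$ is finite with bounded support. Let $\tau_n$ be the image of $\tau^{\otimes n}$ under multiplication. Separating the tuple $(u_j,\dots,u_j)$ from the others, write
\[
l_j^{-n}D_{u_j^{-n}}\tau_n=\delta_1+\epsilon_j.
\]
The other tuples with all indices at most $j$ contribute total mass $(j!/l_j)^n-1$ to $\epsilon_j$. For the tuples with an index larger than $j$ we use $1\wedge u\le u$. This gives
\[
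\|\epsilon_j\|_1\le(j!/l_j)^n-1+n\,M(1)^{n-1}e^{nj!}\sum_{i>j}i!\,e^{-i!},
\]
which tends to $0$ as $j\to\infty$. Now
\[
\Up^n\big(l_j^{-n}D_{u_j^{-n}}\eta\big)=\eta+\theta,\qquad\theta=\int D_u\eta\,\epsilon_j(du),
\]
and $\|\theta\|_1\le\|\epsilon_j\|_1\int(1\vee|x|)\eta(dx)<\varepsilon$ for large $j$.

\emph{Step 2. If $\|\nu\|_1<\infty$ and $\varepsilon>0$, there is $\theta$ with $\|\theta\|_1<\varepsilon$ and $\nu+\theta\in\bigcap_n\mathcal R_n$.}

Let $n_1,n_2,\ldots$ contain each positive integer infinitely often. We choose $\theta_1,\theta_2,\ldots$ in turn. At stage $j$, let $i$ be the last index before $j$ with $n_i=n_j$, and put $\eta_j=\theta_{i+1}+\dots+\theta_{j-1}$. If there is no such index, put $\eta_j=\nu+\theta_1+\dots+\theta_{j-1}$. By Step 1, choose $\theta_j$ with $\|\theta_j\|_1<2^{-j}\varepsilon$ and $\eta_j+\theta_j\in\mathcal R_{n_j}$. With $\theta=\sum_j\theta_j$ we have, for every $n$,
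\[
\nu+\theta=\sum_{j:\,n_j=n}(\eta_j+\theta_j)\in\mathcal R_n.
\]

\emph{Step 3.} If $\|\Up\zeta\|_1<\infty$, then $\|\zeta\|_1<\infty$. In this case \eqref{loc} converges absolutely for every law with L\'evy measure $\zeta$, and $\Phi_f$ multiplies its drift by $M(1)\ne0$. Hence every infinitely divisible law with the L\'evy measure $\nu+\theta$ of Step 2 belongs to $\fR$.

Compound Poisson laws are dense in $I(\rd)$, and adding $\theta$ with zero drift changes $C_\mu(z)$ by at most $(2\vee|z|)\|\theta\|_1$. So $\fR$ is dense. If $\nu$ has an atom, so has $\nu+\theta$, and the corresponding laws are not selfdecomposable.
\end{proof}

\begin{rem}
If neither (I) nor (II) holds, the system \eqref{sys} can still be written out. Let $f\ge0$ and $H=(0,\infty)$. Write $\eta_\beta$ in polar form as $\lambda_\beta(d\xi)\,r^{-\beta-1}dr$, and put
\[
v(d\beta)=\int\xi\,\lambda_\beta(d\xi)\,\Gamma(d\beta),\qquad M_t(\beta)=\int_0^tf(s)^\beta ds.
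\]
Since $u\int_1^{1/u}r^{-\beta}dr=(u-u^\beta)/(\beta-1)$, the system becomes
\[
\gamma_{k-1}=\lim_{t\to\infty}\Big(M_t(1)\gamma_k+\int\frac{M_t(1)-M_t(\beta)}{(\beta-1)M(\beta)^k}\,v(d\beta)\Big),
\]
where $(M_t(1)-M_t(\beta))/(\beta-1)$ is read as its limit at $\beta=1$. For particular kernels in this critical range, more explicit forms are given in \cite{S11,Z}.
\end{rem}

\begin{rem}
Two questions remain open, both for noninjective $\Up$. For irregular kernels we have no description of $\fR\setminus\fD$, which by Theorem \ref{counter} can be very large. For regular kernels of index $1$ not covered by Theorem \ref{core}\,(i), we do not know whether $\fR$ allows more location parameters than \eqref{sys} does.
\end{rem}

\section{Characterization of the laws of integrals with respect to a fixed subordinator}

Let $Z$ be a subordinator without drift, with L\'evy measure $\sigma\ne0$, and write $\Up_\sigma\eta=\int D_u\eta\,\sigma(du)$. Consider measurable functions $h:(0,\infty)\to\rd$ with
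\[
\int_p^q\!\!\int(1\wedge u|h(s)|)\,\sigma(du)\,ds<\infty,\qquad0<p<q<\infty.
\]
This is no restriction when $Z$ is compound Poisson. The integral $\int_p^qh\,dZ$ is then an absolutely convergent sum over the jumps of $Z$. We define $\int_0^\infty h\,dZ$ as its limit in probability as $p\downarrow0$ and $q\to\infty$, when this limit exists.

\begin{thm}\label{sub}
A distribution with triplet $(A,\nu,\gamma)$ is the law of $\int_0^\infty h\,dZ$ for some $h$ if and only if $A=0$, $\nu=\Up_\sigma\eta$ for some measure $\eta$, and every $z\in\rd$ satisfies one of the following two conditions.

\n$(a)$ $\int_{|x|\le1}\langle z,x\rangle^+\nu(dx)=\int_{|x|\le1}\langle z,x\rangle^-\nu(dx)=\infty$.

\n$(b)$ Both integrals are finite, and $\langle z,\gamma\rangle=\int_{|x|\le1}\langle z,x\rangle\,\nu(dx)$.
\end{thm}

In words, each one-dimensional projection must either have small jumps of unbounded variation in both directions, or have bounded variation and zero drift. The proof is a continuous version of the L\'evy--Steinitz rearrangement theorem (see \cite{KK}).

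\begin{proof}
Put $g(y)=y\int u\one_{\{u|y|\le1\}}\sigma(du)$. Given $h$, let $\eta$ be the image of Lebesgue measure under $h$, restricted to $\rd\setminus\{0\}$, and put $\nu=\Up_\sigma\eta$. The law of $\int_p^qh\,dZ$ has no Gaussian part, its location parameter is $\int_p^qg(h(s))\,ds$, and its L\'evy measure increases to $\nu$.

Convergence in law forces $\|\nu\|<\infty$. Conversely, if $\|\nu\|<\infty$, then $\int_p^qh\,dZ-\int_p^qg(h(s))\,ds$ converges in probability: finitely many jumps exceed $1$ in norm, and the compensated sum of the others converges in $L^2$. Thus $\int_0^\infty h\,dZ$ exists if and only if $\|\nu\|<\infty$ and $\gamma=\lim\int_p^qg(h(s))\,ds$ exists. Its triplet is then $(0,\nu,\gamma)$. Moreover,
\begin{equation}\label{pm}
\int\langle z,g(y)\rangle^\pm\,\eta(dy)=\int_{|x|\le1}\langle z,x\rangle^\pm\,\nu(dx).
\end{equation}
If $\gamma$ exists and one of the two quantities in \eqref{pm} is finite, then so is the other, and their difference is $\langle z,\gamma\rangle$. This proves necessity.

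For sufficiency, note that $\|\eta\|<\infty$. So the annuli $B_j=\{1/j\le|y|\le j\}$ have finite $\eta$-measure, and $g$ is bounded on each of them. Call a measure \emph{compact} if it is carried by some $B_j$. Let
\[
V=\Big\{z:\int|\langle z,g\rangle|\,d\eta<\infty\Big\},\qquad W=V^\perp,
\]
and let $P$ be the orthogonal projection onto $W$.

Suppose that $\eta'\le\eta$ and that $\eta-\eta'$ is compact. The set
\[
\Big\{\int Pg\,d\zeta:\ \zeta\le\eta',\ \zeta\text{ compact}\Big\}
\]
is a convex subset of $W$. For $z\in W\setminus\{0\}$, the supremum of $\langle z,\cdot\rangle$ over this set is $\int\langle z,g\rangle^+d\eta'$, which is infinite by (a) and \eqref{pm}. So the set lies in no half-space of $W$, and therefore it equals $W$.

We now construct compact measures $\eta_1,\eta_2,\ldots$ inductively. Let $\eta_j$ be the restriction of $\eta-\eta_1-\dots-\eta_{j-1}$ to $B_j$, plus a compact part of its restriction to $B_j^c$. By the preceding paragraph, this part can be chosen so that
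\[
\int Pg\,d\eta_1=P\gamma,\qquad\int Pg\,d\eta_j=0\quad(j\ge2).
\]
By construction $\sum_j\eta_j=\eta$. Split $\eta_j$ into $N_j$ copies of $\eta_j/N_j$, where $N_j^{-1}\int|g|\,d\eta_j\le1/j$. Each copy is the image of Lebesgue measure on a bounded interval under a bounded measurable map. Place these intervals on $(0,\infty)$ in the order of $j$, separated by unit intervals on which the map is $0$. This defines a function $h$, bounded on bounded sets, whose image measure is $\eta$.

For $j\ge2$, if $q$ lies in an interval belonging to $\eta_j$ or in the gap following it, then $|\int_0^qPg(h(s))\,ds-P\gamma|\le1/j$. For $z\in V$, the integral $\int_0^\infty\langle z,g(h(s))\rangle\,ds$ converges absolutely, and it equals $\langle z,\gamma\rangle$ by (b) and \eqref{pm}. Hence $\int_0^qg(h(s))\,ds\to\gamma$, and $\int_0^\infty h\,dZ$ has the required law.
\end{proof}

For $\alpha>0$, let $E_\alpha(\rd)$ be the class of $\mu\in I(\rd)$ whose L\'evy measure is zero or has radial components $r^{\alpha-1}g_\xi(r^\alpha)dr$ with $g_\xi$ completely monotone. The case $\alpha=1$ is the Goldie--Steutel--Bondesson class. Let $Z^{(\alpha)}$ be the compound Poisson process with $\sigma(du)=u^{\alpha-1}e^{-u^\alpha}du$ on $(0,\infty)$. By \cite[Proposition 2.1 and Theorem 3.3]{ALM}, $\mu\in E_\alpha(\rd)$ if and only if its L\'evy measure has the form $\Up_\sigma\eta$. Theorem \ref{sub} therefore gives the following.

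\begin{cor}
The laws of the integrals $\int_0^\infty h\,dZ^{(\alpha)}$ are exactly the members of $E_\alpha(\rd)$ that have no Gaussian part and satisfy $(a)$ or $(b)$ for every $z$. For $d=1$, the laws of $\int_0^\infty h\,dZ^{(\alpha)}+b$, $b\in\R$, are exactly the members of $E_\alpha(\R)$ that have no Gaussian part and for which $\int_{(0,1]}x\,\nu(dx)$ and $\int_{[-1,0)}|x|\,\nu(dx)$ are both finite or both infinite.
\end{cor}

\begin{rem}
The last class is the one that \cite[Theorem 5.2\,(iii)]{ALM} places strictly between two others. That proof already uses cancellation in the symmetric case, and the obstruction caused by one-sided jumps of unbounded variation. Theorem \ref{sub} shows that, apart from the drift condition in (b), this obstruction for projections is the only one. When $Z$ is the gamma process, the theorem also describes the signed and vector-valued versions of the Wiener--Gamma integrals of \cite{JRY}.
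\end{rem}

\end{document}
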